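\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\G}{{\cal G}}
\newcommand{\T}{{\cal T}}
\newcommand{\E}{{\cal E}}
\newcommand{\N}{{\cal N}}
\newcommand{\Ab}{{\cal A}}
\newcommand{\Dv}{{\cal D}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\begin{center}
{\LARGE\bf Interacting Black Holes with Independent\\[4pt] Charges at Arbitrary Separation}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the thermodynamics of $l$ static collinear black holes held apart by struts, with arbitrary sizes and separations and four independent $U(1)$ charges on each hole. Regularity of the spacetime is shown to be equivalent to trace and sign conditions on products of $2\times2$ matrices, one for each hole. These conditions are solved by the theta functions of a curve of genus $l-1$. All entropies, temperatures, potentials, charges and forces follow in closed form, with no expansion in the distance, and obey the first law. We derive sharp lower bounds on each force and each entropy. For holes built from intersecting M5-branes the entropy takes the Cardy form at any separation, with exact level matching and a central charge that is reduced by the struts. The same central charge is obtained from the near-horizon geometry.
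\end{abstract}

\section{Introduction}

Non-extremal black holes attract, so a static array of them has to be held open. In the Israel-Khan solution \cite{IK} this is done by conical singularities, or struts, along the axis. Costa and Perry \cite{CP} showed that such geometries can still be treated as thermodynamic systems. For two identical holes with non-extremality parameter $\mu$ at a distance $\Delta z$, they obtained the area law to first order in $\mu/\Delta z$ and reproduced this first correction with the effective string of M-theory. Their charged solutions come from boosts, which put all the holes at the same electric potentials. Our purpose is to solve the problem without these restrictions. The number of holes, their sizes, their separations and all their charges will be arbitrary.

A good deal has been learned since \cite{CP}. Emparan and Teo \cite{ET} treated two equal holes of opposite charge. The general pair of Reissner-Nordstr\"om holes was written in physical parameters in \cite{AB,Manko}, and its first law was found in \cite{KZ}. The area law is exact if the area of the strut worldsheet is held fixed in place of $\Delta z$ \cite{HKKR}. First laws for any number of holes were given in \cite{GLS} for the neutral case and in \cite{CG,HKWX} with charge and rotation. The proof in \cite{HKWX} assumes certain estimates near the poles of the horizons.

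Much less is known about the functions that enter these laws when three or more holes have unequal potentials. The underlying harmonic map exists and is unique \cite{Weinstein}, but that theorem is not explicit. Soliton methods give candidate metrics as ratios of large determinants \cite{BMA,DH}. Closed expressions for the individual charges have not been extracted from them \cite{DH}, and the absence of singularities off the axis has to be checked case by case, as in \cite{Bahamonde}.

In Section Two we solve this problem in Einstein-Maxwell theory. Each horizon is assigned a $2\times2$ matrix built from its charge and potential, and the equation of state is the vanishing of a trace. We prove that its solutions, subject to a sign condition, correspond exactly to the regular spacetimes, and that there is one for every choice of charges. We then express the conical angles and the entropies through theta functions. An inequality for Gaussian sums \cite{RSD} shows that no strut carries less force than it does between neutral holes with the same rods. The sign of the force in Einstein-Maxwell theory is the subject of a separate theorem invoked in \cite{HKWX}. What we add is its value and the resulting sharp bound.

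Section Three extends the solution to four charges. The main results are the formulae (\ref{mainS})--(\ref{mainQ}) and the bounds (\ref{mainbounds}).

Section Four concerns the effective string. We find left- and right-moving levels valid at any separation, whose first-order expansion gives those of \cite{CP}. Beyond that order the central charge changes too, and we compute it in two independent ways. Section Five lists what remains open.

\section{Collinear Reissner-Nordstr\"om Black Holes}

We set $G=1$. A static axisymmetric solution with electric potential $\Phi$ has the metric
\begin{equation}
ds^2=-u^2dt^2+u^{-2}\left[e^{2K}(d\rho^2+dz^2)+\rho^2d\phi^2\right].
\end{equation}
Introduce the matrices
\begin{equation}
\G=\frac1u\mat{\Phi}{u^2-\Phi^2}{1}{-\Phi},\qquad
\G_\infty=\mat0110,\qquad N_\Phi=\mat1\Phi01 .
\end{equation}
Then $\G^2=1$, and the field equations are $\nabla\cdot J=0$ in flat three-space, where
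\begin{equation}
J=\G\,d\G=N_\Phi\mat{-du/u}{-d\Phi}{d\Phi/u^2}{du/u}N_\Phi^{-1}.
\label{J}
\end{equation}
With $Y=(u,\Phi)$ and $\langle dY,dY\rangle=(du^2-d\Phi^2)/u^2$, the function $K$ obeys
\begin{equation}
K_\rho=\rho\left(\langle Y_\rho,Y_\rho\rangle-\langle Y_z,Y_z\rangle\right),\qquad
K_z=2\rho\,\langle Y_\rho,Y_z\rangle ,
\label{Keq}
\end{equation}
and vanishes at infinity.

The horizons are rods $[b_n,a_n]$ of length $\mu_n$, with $a_1>b_1>\dots>a_l>b_l$. They cut the axis into segments numbered $j=0,\dots,l$ from the top. Near the $n$-th rod we use $\xi=(r^++r^-)/\mu_n$ and $\eta=(r^--r^+)/\mu_n$, where $r^+$ and $r^-$ are the distances to $a_n$ and $b_n$. We call a solution \emph{regular} if it satisfies the usual conditions:
\begin{itemize}
\item $u>0$ and $\Phi$ are smooth away from the rods;
\item near the $n$-th rod $u/\sqrt{\xi-1}$ and $(\Phi-\Phi_n)/(\xi-1)$ are smooth in $(\xi,\eta)$ for some constant $\Phi_n$, and the first is positive;
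\item at large distance $r$, both $u-1$ and $\Phi$ are $O(1/r)$, with gradients $O(1/r^2)$.
\end{itemize}
These conditions imply that $\rho J$ is bounded. They allow conical singularities, since $K$ equals some constant $K_j$ on the $j$-th segment, with $K_0=K_l=0$. The pressure of the $j$-th strut and its thermodynamic length \cite{HKKR,KZ} are
\begin{equation}
P_j=\tfrac14\left(e^{-K_j}-1\right),\qquad \ell_j=e^{K_j}\Delta z_j,\qquad \Delta z_j=b_j-a_{j+1}.
\end{equation}
Finally, define
\begin{equation}
R(w)=\prod_{n=1}^l(w-a_n)(w-b_n),\qquad y=\sqrt{R(w)},
\end{equation}
with cuts along the rods and $y\sim w^l$ at infinity.

\subsection{Horizons}

We begin by integrating the linear system of the field equations along the axis. This technique is used for several holes in \cite{VC,Hennig}. In the static case it can be carried out with real $2\times2$ matrices. Fix a point $w$ inside the $j$-th segment, and consider
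\begin{equation}
d\Psi=\Psi\,\Omega,\qquad
\Omega=\frac{\rho}{\lambda^2+\rho^2}\left[(\rho J_\rho+\lambda J_z)d\rho+(\rho J_z-\lambda J_\rho)dz\right],
\label{Lax}
\end{equation}
with $\lambda=w-z+\sqrt{(w-z)^2+\rho^2}$. The connection $\Omega$ is flat exactly when $\nabla\cdot J=0$. It is $O(1/r^2)$, so we can require $\Psi\to1$ at infinity. The matrix $\Psi\G$ obeys the same equation with $\lambda$ replaced by $-\rho^2/\lambda$.

Near the axis below $w$ the connection is bounded, and as $\rho\to0$ the equation becomes $\partial_z\Psi=-\Psi\,\rho J_\rho/[2(w-z)]$. Thus $\Psi$ is constant between rods. On the $n$-th rod let ${\cal Q}(z)=-\frac12\int_z^{a_n}\rho\,\Phi_\rho u^{-2}dz$, so that ${\cal Q}(b_n)=Q_n$ is the charge of the hole. By (\ref{J}) the solution there is
\[
\Psi(z)=\frac{\Psi(a_n)}{\sqrt{(w-a_n)(w-z)}}\;N_{\Phi_n}\mat{w-a_n}{0}{-{\cal Q}(z)}{w-z}N_{\Phi_n}^{-1}.
\]
Passing the whole horizon therefore multiplies $\Psi$ by $L_n/\sqrt{\det L_n}$, where
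\begin{equation}
L_n(w)=N_{\Phi_n}\mat{w-a_n}{0}{-Q_n}{w-b_n}N_{\Phi_n}^{-1}.
\label{L}
\end{equation}
Above $w$ the same holds for $\Psi\G$, which starts from $\G_\infty$. Since $\Psi$ is continuous at $z=w$, the two halves of the axis can be matched there. This gives, on the $j$-th segment,
\begin{equation}
\G\big|_{\rho=0,\,z=w}=\frac{\T_j(w)}{y(w)},\qquad
\T_j=L_{j+1}\cdots L_l\;\G_\infty\,L_1\cdots L_j .
\label{axis}
\end{equation}
As $\G$ is traceless, we obtain the \emph{equation of state}
\begin{equation}
{\rm tr}\left[L_1(w)\cdots L_l(w)\,\G_\infty\right]=0\quad\mbox{for all }w.
\label{eos}
\end{equation}
It consists of $l$ polynomial relations between the charges and the potentials. The expansion of (\ref{axis}) at large $w$ gives the mass,
\begin{equation}
M=\sum_nM_n,\qquad M_n=\tfrac12\mu_n+Q_n\Phi_n .
\label{Smarr}
\end{equation}
For two rods whose centres are a distance $d$ apart, (\ref{eos}) gives $\Phi_1=(Q_1-2\gamma)/(M_1+\mu_1/2)$ with $\gamma=(M_2Q_1-M_1Q_2)/(d+M)$, in agreement with \cite{Manko,KZ}.

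Regularity also imposes signs. Write
\begin{equation}
\T_j=\mat{q_j}{\tilde p_j}{p_j}{-q_j},\qquad B_j=\mat{p_j}{-q_j}{-q_j}{-\tilde p_j}.
\end{equation}
Here $p_j$ and $\tilde p_j$ are monic of degree $l$, $q_j$ has lower degree, and $q_j^2+p_j\tilde p_j=R$. On the $j$-th segment $u=y/p_j$ and $\Phi=q_j/p_j$. Inside each rod $B_j$ is definite, because $\det B_j=-R>0$. The relation $B_n=L_n^TB_{n-1}L_n/\det L_n$ shows that $B_n$ and $B_{n-1}$ have opposite signs on the $n$-th rod and equal signs on the others. Just above $a_n$ the ratio $y/u$ has a non-zero limit of sign $(-1)^{n-1}$. Hence
\begin{equation}
\mbox{the sign of $B_j$ on rod $m$ is }\ 
\begin{cases}(-1)^{m-1},&m>j,\\ (-1)^m,&m\le j.\end{cases}
\label{signs}
\end{equation}
The case $j=0$ implies the others. We call a solution of (\ref{eos}) and (\ref{signs}) \emph{admissible}. Counting sign changes, we see that $p_j$ then has one zero on each closed segment other than the $j$-th, and no further zeros. In particular $y/p_j>0$ on the $j$-th segment.

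To each horizon we attach two polynomials,
\begin{equation}
k_n=q_{n-1}-\Phi_np_{n-1},\qquad
h_n=-\frac{\zeta^TB_{n-1}\zeta}{w-a_n}=-\frac{\zeta^TB_n\zeta}{w-b_n},\qquad \zeta=\binom{\Phi_n}{1}.
\end{equation}
The two forms of $h_n$ agree because $L_n\zeta=(w-b_n)\zeta$, which also shows that $h_n$ has no pole. In these terms
\begin{equation}
N_{\Phi_n}^{-1}\T_{n-1}N_{\Phi_n}=\mat{k_n}{(w-a_n)h_n}{p_{n-1}}{-k_n},\qquad
R=k_n^2+(w-a_n)\,h_n\,p_{n-1}.
\label{hk}
\end{equation}
Hence $k_n(a_n)=0$ and $h_np_{n-1}=R'$ at $a_n$. Likewise $h_np_n=R'$ at $b_n$. By (\ref{signs}), $h_n$ has sign $(-1)^{m-1}$ on rod $m$. It therefore has degree $l-1$, with one zero on each closed strut, and its leading coefficient $1-\Phi_n^2$ is positive. We write $\Phi_n=\tanh\sigma_n$.

The surface gravity $\kappa_n=\lim u^2e^{-K}/\rho$ is constant along a rod, and at either pole it equals $\frac12e^{-K}|\partial_zu^2|$, evaluated from the axis. The horizon area is $2\pi\mu_n/\kappa_n$. A quarter of the area and the temperature are thus
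\begin{equation}
S_n=\pi\mu_ne^{K_{n-1}}\frac{R'(a_n)}{h_n(a_n)^2}=\pi\mu_ne^{K_n}\frac{|R'(b_n)|}{h_n(b_n)^2},
\qquad T_n=\frac{\mu_n}{4S_n}.
\label{Salg}
\end{equation}
Equating the two expressions determines the $K_j$ one after another. For neutral holes $h_n=\prod_{m<n}(w-b_m)\prod_{m>n}(w-a_m)$, and we recover the Israel-Khan values
\begin{align}
e^{K_j^0}&=\prod_{n\le j<m}\frac{(a_n-b_m)(b_n-a_m)}{(a_n-a_m)(b_n-b_m)},\label{K0}\\
S_n^0&=\pi\mu_n^2\,e^{K^0_{n-1}}\prod_{m<n}\frac{a_m-a_n}{b_m-a_n}\prod_{m>n}\frac{a_n-b_m}{a_n-a_m}.\label{S0}
\end{align}

We can now list all admissible solutions. Over each strut the curve $y^2=R(w)$ has a real oval. Choose a point $(w_i,y_i)$ on each oval and a number $\Phi_1\in(-1,1)$. Set $h_1=(1-\Phi_1^2)\prod(w-w_i)$, and fix $k_1=-\Phi_1w^l+\dots$ by $k_1(a_1)=0$ and $k_1(w_i)=-y_i$. Then (\ref{hk}) determines a polynomial $\T_0$ with the required degrees and signs, and every such $\T_0$ arises exactly once.

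It remains to factorize $\T_0$. The factor $L_n$ must have the same image as $\T_{n-1}$ at $a_n$ and at $b_n$. This is also sufficient for it to be split off, since its adjugate then annihilates the remaining factor at both points. By (\ref{hk}) the condition reads
\begin{equation}
\Phi_n=\frac{q_{n-1}(a_n)}{p_{n-1}(a_n)},\qquad Q_n=\frac{k_n(b_n)}{h_n(b_n)},\qquad\mbox{after which}\quad \T_n=L_n^{-1}\T_{n-1}L_n .
\label{rec}
\end{equation}
The factorization is therefore unique. It exists precisely when $h_n(b_n)\neq0$ at each step, which is automatic for $n=l$.

\subsection{Exterior Geometry}

Next we show that every admissible solution belongs to a regular spacetime. Label the rod ends $c_1>\dots>c_{2l}$, and regard $w=z+\frac12(\lambda-\rho^2/\lambda)$ as a function of $\lambda$. It equals $c_k$ at
\[
\lambda_k^\pm=c_k-z\pm\sqrt{\rho^2+(z-c_k)^2}.
\]
Let $F(\lambda)$ be the monic $2\times2$ matrix polynomial of degree $l$ with $\T_0(c_k)F(\lambda_k^-)=0$ for all $k$. Since $\T_0(c_k)$ is nilpotent of rank one, these are $2l$ linear equations for the $2l$ unknowns of each column, and $\det F=\prod(\lambda-\lambda_k^-)$. The spacetime is
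\begin{equation}
\G=\frac{F(0)\,\G_\infty}{\sqrt{\det F(0)}}.
\label{sol}
\end{equation}
We have to check that the linear equations never degenerate, that $1/u$ never vanishes, that the field equations hold, and that the boundary behaviour is regular.

The equations have several equivalent forms. By \emph{problem $j$} we mean the conditions $\T_j(c_k)f(\nu_k)=0$ on a vector polynomial $f$ of degree at most $l$, where $\nu_k=\lambda_k^+$ for $k\le2j$ and $\nu_k=\lambda_k^-$ otherwise. Let $A=L_1\cdots L_j$. For $k\le2j$ the matrix $A(c_k)$ has the kernel of $\T_j(c_k)$ and the image of $\T_0(c_k)$. For $k>2j$ it conjugates one into the other. Hence
\[
f\ \longmapsto\ \frac{(2\lambda)^jA\,f}{\prod_{k\le2j}(\lambda-\lambda_k^+)}
\]
maps problem $j$ onto problem $0$. The inverse is the same formula with the adjugate of $A$ and with $\lambda_k^-$. The map preserves the coefficient $f^{\rm top}$ of $\lambda^l$ and multiplies $f(0)$ by $(-\rho^2)^j/\prod_{k\le2j}\lambda_k^+$. So (\ref{sol}) holds for the matrix $F_j$ of problem $j$ as well, with an extra factor $(-1)^j$.

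We claim that, for $\rho>0$, every non-zero solution satisfies
\begin{equation}
f_1^{\rm top}=0\quad\Longrightarrow\quad f_2(0)\,f_2^{\rm top}\neq0 .
\label{claim}
\end{equation}
This excludes solutions of degree less than $l$, so $F$ exists and is unique. Applied to the second column of $F$, it gives $1/u\neq0$.

The proof adapts the positivity argument of Wiener-Hopf theory \cite{GK}. Take a point $c$ of the closed $j$-th segment and put $\Phi_*=q_j(c)/p_j(c)$. Replace $f$ by $N_{\Phi_*}^{-1}f$, which leaves $f_2$ unchanged, and define
\[
{\cal M}=\frac{N_{\Phi_*}^TB_jN_{\Phi_*}}{y},\qquad
\N=\mat{(w-c){\cal M}_{11}}{{\cal M}_{12}}{{\cal M}_{12}}{{\cal M}_{22}/(w-c)}.
\]
The hypothesis of (\ref{claim}) says that $\lambda^{-2l}y{\cal M}f\to-2^{-l}(0,f_2^{\rm top})^T$ at large $\lambda$. On the upper edge of rod $m$ we have $y=i(-1)^{m-1}|y|$, so (\ref{signs}) makes ${\rm Im}\,\N$ positive definite there. Elsewhere on the real axis $\N$ is real. Its only possible pole is in $\N_{22}$ at $c$, with residue $-y(c)/p_j(c)\le0$. At infinity $\N={\rm diag}(w,0)+O(1)$. Cauchy's formula therefore gives
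\begin{equation}
{\rm Im}\,\N(w)>0\quad\mbox{for}\quad{\rm Im}\,w>0 .
\label{Herglotz}
\end{equation}
We apply this on the circle $|\lambda|=\rho$, where ${\rm Re}\,w=z$. There are two cases.

Suppose first that $z$ lies in the closed $j$-th segment, and take $c=z$. Then (\ref{Herglotz}) says that ${\rm diag}(1,-1){\cal M}$ has positive Hermitian part on the circle. The polynomial $\Pi=\prod(\lambda-\nu_k)$ has no zeros inside the circle, so $\varphi=f/\sqrt\Pi$ is holomorphic inside. The vector
\[
\psi={\cal M}\varphi=\frac{y{\cal M}f}{\Pi}\,\sqrt{\frac{\Pi}{R}}
\]
is holomorphic outside, with $\psi(\infty)\propto(0,f_2^{\rm top})^T$. The mean of $\bar\varphi_1\psi_1-\bar\varphi_2\psi_2$ over the circle is thus a multiple of $f_2(0)f_2^{\rm top}$. It has positive real part, which proves (\ref{claim}). If $z$ is a rod end, the integrand only acquires integrable inverse square roots at $\lambda=\pm\rho$.

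Suppose next that $z$ is inside rod $n$. Take $j=n-1$ and $c=a_n$, and write $\lambda^\pm$ for the two values at $a_n$. Now $\lambda^-$ is the only $\nu_k$ inside the circle, and by (\ref{hk}) the condition there is $f_1(\lambda^-)=0$. Put
\[
\hat f=(\lambda-\lambda^+)\binom{f_1/(w-a_n)}{f_2},\qquad
\hat\Pi=\frac{\lambda-\lambda^+}{\lambda-\lambda^-}\,\Pi,\qquad
\varphi=\frac{\hat f}{\sqrt{\hat\Pi}},\qquad\psi=\N\varphi ,
\]
with $y$ continued downwards through the rod. The vector $\hat f$ is a polynomial with $\hat f_1(0)=0$. Also $y\N\hat f$ is divisible by $\hat\Pi$, because the second row of $y{\cal M}$ is divisible by $w-a_n$. So $\varphi$ is again holomorphic inside, and $\psi$ is holomorphic and bounded outside, with $\psi_2(\infty)\propto f_2^{\rm top}$. The matrix $-i\N$ is real on the rod. By (\ref{Herglotz}) and reflection it has positive real part on the whole circle. The mean of $-i\varphi^\dagger\psi$ then proves (\ref{claim}) as before.

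The field equations follow by the dressing argument of \cite{BZ}. The matrix $\T_0F/\det F$ is a polynomial of degree $l$ in $-\rho^2/\lambda$, and in that variable its columns solve problem $0$. It therefore equals $F(-\rho^2/\lambda)\,C$, with $C$ independent of $\lambda$. The limits $\lambda\to\infty$ and $\lambda\to0$ give
\[
F(0)\,C=2^{-l}\G_\infty,\qquad C=2^{-l}\,\G_\infty F(0)/\det F(0).
\]
Hence $\G^2=1$, and since $\det\G=-1$ the matrix $\G$ is traceless. Now differentiate at fixed $w$, so that $d\lambda=2\lambda(\rho\,d\rho-\lambda\,dz)/(\lambda^2+\rho^2)$. The form $F^{-1}dF$ has no pole at $\lambda_k^-$, because the left null vector of $F$ there does not depend on $\rho$ and $z$. It vanishes at infinity, and its only poles are simple ones at $\pm i\rho$, with residues proportional to $d\rho\mp i\,dz$. Such a form is fixed by its value at $\lambda=0$. The traceless part of $\G_\infty F^{-1}dF\,\G_\infty$ must then be the connection (\ref{Lax}), which is therefore flat.

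There remain the axis, the rods and infinity. Near the interior of the $j$-th segment the $\nu_k=2(c_k-z)+O(\rho^2)$ are analytic in $\rho^2$ and $z$. At $\rho=0$ we have $w=z+\lambda/2$, and problem $j$ is non-degenerate, since a non-zero $\T_jf$ of degree less than $2l$ cannot have $2l$ zeros. Its solution is $F_j=2^l\T_j\G_\infty$. So $\G$ is smooth there and obeys (\ref{axis}). It follows that $u>0$ near the axis, and hence for all $\rho>0$.

Near the $n$-th rod, away from its lower end, we use problem $n-1$. All the $\nu_k$ are analytic in $(\xi,\eta)$, and $\lambda^-=-\frac12\mu_n(\xi-1)(1+\eta)$. Set $\xi=1$ and work in the frame of (\ref{hk}). A vector of degree less than $l$ that obeys the other $2l-1$ conditions is a multiple of $(h_n,-k_n/(w-a_n))^T$. The last condition would require $h_n(z)=0$, which is false on the rod. So $F_{n-1}$ is analytic in $(\xi,\eta)$, and the first row of $F_{n-1}(0)$ is divisible by $\xi-1$. In this frame the two rows of $\G$ are thus analytic functions times $(\xi-1)^{1/2}$ and $(\xi-1)^{-1/2}$. The identity $\G_{11}^2+\G_{12}\G_{21}=1$ shows that $\sqrt{\xi-1}/u$ does not vanish on the rod. Together with $\Phi-\Phi_n=\G_{11}/\G_{21}$, this is the required behaviour. Problem $n$ treats the lower end in the same way.

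At large $r$ we have $\lambda_k^-=-(z+r)(1-\hat c_k/r)$, where $\hat c_k=c_k+O(1/r)$ is analytic in $1/r$ and $z/r$. This follows from $\partial\ln|\lambda_k^-|/\partial c_k=-[\rho^2+(z-c_k)^2]^{-1/2}$. In the variable $\hat w$ defined by $\lambda=-(z+r)(1-\hat w/r)$, the matrix $F$ is then proportional to $\T_0(\hat w)\G_\infty$, up to analytic $O(1/r)$ changes in the lower coefficients. Setting $\hat w=r$ shows that $\G$ is analytic in $1/r$ and $z/r$ and tends to $\G_\infty$.

Thus (\ref{sol}) is regular. Its charges and potentials are the ones we started with, because (\ref{rec}) determines them from $\T_0$. In each region the solution also depends analytically on the parameters.

Finally, two regular solutions with the same rods and charges coincide, by the argument of \cite{Weinstein}. With $d\chi=\rho u^{-2}(\Phi_zd\rho-\Phi_\rho dz)$, the function $\chi+i\rho/u$ is a harmonic map to the hyperbolic plane. The potential $\chi$ is constant on each segment and jumps by $2Q_n$ across a rod. The distance between two such maps is subharmonic, bounded and zero at infinity, so it vanishes. The charges therefore give a continuous injective map from the $l$-dimensional manifold of admissible solutions to ${\mathbb R}^l$. This map is open by invariance of domain. It is proper because $|\Phi_n|<1$ and the conditions (\ref{eos}) and (\ref{signs}) are closed. It is therefore a homeomorphism. \emph{For any rods and any charges there is exactly one regular solution, and it is given by (\ref{sol}).}

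\subsection{Conical Singularities}

The recursion (\ref{rec}) becomes a translation on the Jacobian of the curve $y^2=R(w)$. We use the standard theory of hyperelliptic curves \cite{Mumford}. The divisors below are computed for generic data, and the final identities extend by continuity.

Take the ovals as $A$-cycles, and let the $j$-th $B$-cycle surround the first $j$ rods. The normalized holomorphic differentials are real on the ovals, and the period matrix $\tau$ is imaginary. Let $e_1,\dots,e_{l-1}$ be the unit vectors, $e_0=e_l=0$, and $s_n=\frac12(e_1+\dots+e_{n-1})$. Modulo periods, the Abel map based at $a_1$ gives
\begin{equation}
\Ab(a_n)=s_n+\tfrac12\tau e_{n-1},\qquad \Ab(b_n)=s_n+\tfrac12\tau e_n,\qquad \Ab(\infty_\pm)=\pm v ,
\label{Abel}
\end{equation}
where $v$ is real and $y\sim\pm w^l$ at $\infty_\pm$. We put $v_n=v-s_n$ and
\begin{equation}
\theta_j(x)=\sum_{m\in{\mathbb Z}^{l-1}+e_j/2}e^{i\pi\,m\cdot\tau m+2\pi i\,m\cdot x},\qquad\theta=\theta_0=\theta_l .
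\label{theta}
\end{equation}
Both $\tau$ and the $v_n$ depend on the rods alone. Poisson summation gives
\begin{equation}
\theta_j(x)=(\det{\rm Im}\,\tau)^{-1/2}\sum_{k\in{\mathbb Z}^{l-1}}(-1)^{k\cdot e_j}\,e^{-\pi|k+x|^2},\qquad |x|^2=x\cdot({\rm Im}\,\tau)^{-1}x ,
\label{Poisson}
\end{equation}
so $\theta(x)>0$ for real $x$.

The axis value of $\Phi+u$ is the function $\E_j=(q_j+y)/p_j$ on the curve, with $\E_j(\infty_\pm)=\pm1$. By (\ref{hk}), the zeros of $\E_{n-1}-\Phi_n$ are $a_n$ and the divisor $\Dv_n$ on which $h_n=0$ and $y=-k_n$. This divisor has one point on each oval and is therefore non-special. Since $(\E_j,1)^T$ is the eigenvector of $\T_j$ with eigenvalue $y$, (\ref{L}) gives
\[
\frac{w-a_n}{\E_{n-1}-\Phi_n}+Q_n=\frac{w-b_n}{\E_n-\Phi_n}.
\]
So $\E_n$ takes the value $\Phi_n$ on $b_n+\Dv_n$, and it takes the value $\Phi_{n+1}$ on $a_{n+1}+\Dv_{n+1}$. Abel's theorem and (\ref{Abel}) then yield
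\begin{equation}
\Ab(\Dv_n)=\Ab(a_2+\dots+a_l)+x+s_n ,
\end{equation}
with one real vector $x$ for all the holes. The map $\Dv_1\mapsto x$ is an injection between tori of the same dimension, so $x$ ranges once over ${\mathbb R}^{l-1}/{\mathbb Z}^{l-1}$. Neutral holes have $x=0$. So do their images under the Harrison boosts used in \cite{CP}, which act on $\E_j$ by M\"obius maps fixing $\pm1$.

The half-periods $\Ab(a_2),\dots,\Ab(a_l)$ are odd, so $a_2,\dots,a_l$ are the zeros of $\theta(\Ab(\cdot))$. By Riemann's theorem, $\theta(\Ab(\cdot)-x-s_n)$ then vanishes exactly on $\Dv_n$. It follows that
\begin{equation}
\frac{h_n(a_n)}{1-\Phi_n^2}\propto\frac{\theta_{n-1}(x)^2}{\theta(v_n+x)\theta(v_n-x)},\qquad
\frac{h_n(b_n)}{1-\Phi_n^2}\propto\frac{\theta_n(x)^2}{\theta(v_n+x)\theta(v_n-x)},
\label{htheta}
\end{equation}
with non-zero constants that depend only on the rods. Indeed, in each relation both sides are meromorphic functions on the Jacobian. Both have a double zero where $\Dv_n$ contains the rod end, and simple poles where it contains $\infty_+$ or $\infty_-$. In particular, the regular spacetimes are exactly those with $\theta_j(x)\neq0$ for all $j$.

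Inserting (\ref{htheta}) in (\ref{Salg}) gives $e^{K_n-K_{n-1}}\propto(\theta_n/\theta_{n-1})^4$, and the product over $n\le j$ telescopes. The constant is fixed at $x=0$. The theta constant $\theta(0)$ belongs to the partition $\{a_n\}\cup\{b_n\}$ of the branch points, and $\theta_j(0)$ to the partition with $a_n$ and $b_n$ exchanged for $n\le j$. Thomae's formula states that the fourth power of such a constant is, up to a sign and a common factor, the product of the differences within the two halves. Thus $\theta_j(0)^4/\theta(0)^4$ is precisely (\ref{K0}), and
\begin{equation}
e^{K_j}=\left(\frac{\theta_j(x)}{\theta(x)}\right)^4 .
\label{Ktheta}
\end{equation}

By (\ref{Poisson}) the ratio in (\ref{Ktheta}) is the average of a sign, so $K_j<0$. To go further we use the inequality of Regev and Stephens-Davidowitz \cite[Theorem 2.1]{RSD}. For any lattice $\Lambda$ and real vectors $x,x'$, the sum $Z(x)=\sum_{k\in\Lambda}e^{-\pi|k+x|^2}$ obeys
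\begin{equation}
Z(x)^2Z(x')^2\le Z(0)^2\,Z(x+x')\,Z(x-x').
\label{RSD}
\end{equation}
Take for $\Lambda$ the integer vectors whose $j$-th entry is even, so that $Z(x-e_j)=Z(x+e_j)$. With $x'=e_j$ we get $Z(x+e_j)/Z(x)\ge Z(e_j)/Z(0)$. Shifting $x$ by $e_j$ gives the same bound for the reciprocal. Since $\theta_j/\theta=[Z(x)-Z(x+e_j)]/[Z(x)+Z(x+e_j)]$, its modulus is largest at $x=0$. We conclude that
\begin{equation}
K_j\le K_j^0
\label{Kbound}
\end{equation}
for every strut and all charges.

\subsection{Gravitational Thermodynamics}

To find the potentials, consider the function $(\E_n-\Phi_n)/(\E_n-\Phi_{n+1})$. Its divisor is known, so its square is a constant times
\[
\frac{w-b_n}{w-a_{n+1}}\;\frac{\theta(\Ab-x-s_n)^2}{\theta(\Ab-x-s_{n+1})^2}.
\]
The ratio of its values at $\infty_+$ and $\infty_-$ is $e^{2(\sigma_{n+1}-\sigma_n)}$. Hence there is a single real parameter $\sigma$ such that
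\begin{equation}
e^{2\sigma_n}=\frac{1+\Phi_n}{1-\Phi_n}=e^{2\sigma}\,\frac{\theta(v_n+x)}{\theta(v_n-x)}.
\label{Phi}
\end{equation}
We use $(x,\sigma)$ as coordinates on the space of solutions.

For the charges let $\hat\Phi_n=\E_{n-1}(b_n)$. By (\ref{hk}) and (\ref{rec}) this equals $\Phi_n+\mu_n/Q_n$. The zeros of $\E_{n-1}-\hat\Phi_n$ are $b_n$ and a divisor whose Abel image differs from that of $\Dv_n$ by $\frac12\tau(e_{n-1}+e_n)$. Let $\hat\theta_n$ be the sum (\ref{theta}) with $e_j$ replaced by $e_{n-1}+e_n$. The previous argument, applied to $(\E_{n-1}-\hat\Phi_n)/(\E_{n-1}-\Phi_n)$, gives
\begin{equation}
Q_n=\frac{\mu_n}{\hat\Phi_n-\Phi_n},\qquad
\frac{\hat\Phi_n+1}{\hat\Phi_n-1}=e^{2\sigma}\,\frac{\hat\theta_n(v_n+x)}{\hat\theta_n(v_n-x)}.
\label{Q}
\end{equation}
The sign of the square root taken here is constant, by analyticity. We fixed it at $x=0$, where $\hat\Phi_n=\coth\sigma$. The zeros are then all rod ends, so $\hat\theta_n(v_n)\neq0$.

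For the area we substitute (\ref{htheta}) and (\ref{Ktheta}) in (\ref{Salg}). The factor $\theta_{n-1}$ cancels. With
\begin{equation}
\Theta_n(x)=\frac{\theta(v_n+x)\,\theta(0)}{\theta(v_n)\,\theta(x)},
\end{equation}
and using (\ref{Phi}), we find
\begin{equation}
S_n=S_n^0\cosh^4\!\sigma_n\,\big[\Theta_n(x)\Theta_n(-x)\big]^2
=S_n^0\left[\frac{e^{\sigma}\Theta_n(x)+e^{-\sigma}\Theta_n(-x)}{2}\right]^4 .
\label{Stheta}
\end{equation}
For $\Lambda={\mathbb Z}^{l-1}$ and $x'=v_n$, the inequality (\ref{RSD}) says that $\Theta_n(x)\Theta_n(-x)\ge1$. Therefore
\begin{equation}
S_n\ge S_n^0\cosh^4\sigma_n .
\label{Sbound}
\end{equation}

Two equal rods with $\sigma=0$ form the dihole of \cite{ET}, which provides a test. There $|v|=1/4$, and the charges diverge as $x\to1/2$. In that limit (\ref{Stheta}) and Jacobi's identity give $S/S^0\to\theta(0)^4/\theta(\frac12)^4=(1+\Delta z/\mu)^2$. The area formula of \cite{ET} has the same limit.

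It remains to show that $S_n$ is the thermodynamic entropy. The first law has the form found in \cite{KZ,CG,HKWX}, and the regularity established above allows a short unconditional proof. Let $\delta$ be any variation of the rods and charges, taken at fixed $(\rho,z)$. Equations (\ref{Keq}) imply $K_{\rho\rho}+K_{zz}=-\langle\nabla Y,\nabla Y\rangle$. Varying this and using the field equations, we see that
\[
\omega=\left(\rho\,\delta K_\rho-\delta K+2\rho\langle Y_\rho,\delta Y\rangle\right)dz
-\left(\rho\,\delta K_z+2\rho\langle Y_z,\delta Y\rangle\right)d\rho
\]
is closed. It is $O(1/r^2)$, so its integral up the axis vanishes, if we avoid the rod ends by small semicircles. The $j$-th strut contributes $-\Delta z_j\,\delta K_j$. The $n$-th rod contributes $\mu_n\,\delta\ln\kappa_n+4Q_n\delta\Phi_n$.

Near a rod end $c$ we split $\delta$ into $-\delta c\,\partial_z$ and a variation at fixed position relative to $c$. The second part gives at most a logarithmically singular $\omega$, and drops out as the semicircle shrinks. For the first part, (\ref{Keq}) gives $\omega=-\delta c\;d(\rho K_\rho)$. As $\rho K_\rho$ is $1$ on a rod and $0$ on a segment, the two ends of a rod contribute $\delta a_n-\delta b_n$. Altogether
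\begin{equation}
\sum_n\left(\mu_n\,\delta\ln\kappa_n+\delta\mu_n+4Q_n\,\delta\Phi_n\right)=\sum_j\Delta z_j\,\delta K_j .
\label{var}
\end{equation}
Combined with (\ref{Smarr}) and $S_n=\pi\mu_n/2\kappa_n$, this is
\begin{equation}
\delta M=\sum_n\left(T_n\,\delta S_n+\Phi_n\,\delta Q_n\right)-\sum_j\ell_j\,\delta P_j .
\end{equation}

\section{Four-Charge Black Holes}

Consider now the $U(1)^4$ theory. In the duality frame where all four charges are electric, its Lagrangian is
\begin{equation}
16\pi{\cal L}={\cal R}-\frac12\sum_{i=1}^4(\partial\ln X_i)^2-\frac14\sum_{i=1}^4X_i^{-2}F_i^2,\qquad X_1X_2X_3X_4=1 .
\end{equation}
For a static axisymmetric solution with $g_{tt}=-V$ and electric potentials $\Phi_i$, define $u_i=X_i\sqrt V$. The reduced Lagrangian is then the average of the four expressions $[(\nabla u_i)^2-(\nabla\Phi_i)^2]/u_i^2$. Each pair $(u_i,\Phi_i)$ is therefore an Einstein-Maxwell solution, $V=(u_1u_2u_3u_4)^{1/2}$, and $K$ is the average of the four functions $K$. This is the factorization used for diholes in \cite{ET}.

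The solution is regular when its four factors are regular and have the same rods. By Section Two there is exactly one such solution for any rods and any $4l$ charges $Q_{n,i}$. It is labelled by four pairs $(x_i,\sigma_i)$, subject only to $\theta_j(x_i)\neq0$. From now on the index of $\sigma_i$ labels the gauge field. The entropies and the factors $e^{K_j}$ are geometric means of those found above. We arrive at our main result:
\begin{align}
S_n&=S_n^0\,\prod_{i=1}^4\frac{e^{\sigma_i}\Theta_n(x_i)+e^{-\sigma_i}\Theta_n(-x_i)}{2},\qquad T_n=\frac{\mu_n}{4S_n},\label{mainS}\\
1+4P_j&=\prod_{i=1}^4\frac{\theta(x_i)}{|\theta_j(x_i)|},\label{mainP}\\
\Phi_{n,i}&=\Phi_n(x_i,\sigma_i),\qquad Q_{n,i}=Q_n(x_i,\sigma_i),\label{mainQ}
\end{align}
where the last two functions are (\ref{Phi}) and (\ref{Q}). The bounds (\ref{Kbound}) and (\ref{Sbound}) become
\begin{equation}
1+4P_j\ge\prod_{n\le j<m}\left(1+\frac{\mu_n\mu_m}{(a_n-b_m)(b_n-a_m)}\right),\qquad
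S_n\ge S_n^0\prod_{i=1}^4\left(1-\Phi_{n,i}^2\right)^{-1/2}.
\label{mainbounds}
\end{equation}
Both are equalities when all the $x_i$ vanish, which is the family studied in \cite{CP}. For given rods that family therefore has the weakest possible forces. In particular, no assignment of the four charges can remove even one strut between non-extremal holes.

The mass is $M=\frac12\sum\mu_n+\frac14\sum Q_{n,i}\Phi_{n,i}$. The thermodynamic potential at fixed strut lengths is
\begin{equation}
W=M+\sum_j\ell_jP_j-\sum_nT_nS_n-\frac14\sum_{n,i}\Phi_{n,i}Q_{n,i}
=\frac14\left[a_1-b_l-\sum_j\Delta z_j\prod_{i=1}^4\frac{|\theta_j(x_i)|}{\theta(x_i)}\right].
\end{equation}
Averaging (\ref{var}) over the four factors gives
\begin{equation}
dW=-\sum_nS_n\,dT_n-\frac14\sum_{n,i}Q_{n,i}\,d\Phi_{n,i}+\sum_jP_j\,d\ell_j .
\end{equation}
So the area law holds at any separation, and the force across the $j$-th gap is $-P_j$. For two identical holes, $W$ reduces to the potential that Costa and Perry obtained from the Euclidean action. The departure from the area law that they noticed at second order comes from holding $\Delta z$ fixed in place of $\ell$, as explained in \cite{HKKR}.

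\section{Interacting Black Holes in String/M-theory}

We regard each hole as three stacks of M5-branes intersecting over a circle of length $L$ that carries momentum \cite{KT}. We focus on the $n$-th hole and take its four charges $Q_i$ to be positive. The other holes are arbitrary. The numbers of branes and of momentum quanta obey
\begin{equation}
N_1N_2N_3=\frac{2\pi}{L}\,Q_1Q_2Q_3,\qquad N_4=\frac{L}{8\pi}\,Q_4 .
\label{quant}
\end{equation}
An isolated hole is described by a string of central charge $6N_1N_2N_3$, or equivalently by a multiply wound string of central charge $6$. Its left- and right-moving entropies are half the sum and half the difference of the outer and inner horizon entropies \cite{CL}. We now see what becomes of this description when the holes interact.

Continue the metric along the axis through the pole $z=a_n$. In each factor $u^2=R/p_{n-1}^2$ is analytic down to its next zero $z=b_n$, which is the inner horizon. Let $T_n^-$ be the temperature there, and define $S_n^-=\mu_n/4T_n^-$. For one factor,
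\[
S_n^-=\pi\mu_ne^{K_{n-1}}\frac{p_{n-1}(b_n)^2}{|R'(b_n)|},\qquad
\frac{S_n}{S_n^-}=\frac{p_{n-1}(a_n)^2}{p_{n-1}(b_n)^2}\,\frac{|R'(b_n)|}{R'(a_n)}.
\]
The ratio exceeds one. Indeed, $|w-a_n|/|w-b_n|$ increases with $w$ on both sides of the rod, every other rod has a zero of $p_{n-1}$ on the segment just above it, and the remaining zero lies below all the rods.

From (\ref{hk}) and (\ref{rec}) we have $p_{n-1}(b_n)=Q_n^2h_n(b_n)/\mu_n$. Multiplying by the second form of (\ref{Salg}) gives $S_nS_n^-=\pi^2Q_n^4e^{K_{n-1}+K_n}$ for one factor. The geometric mean over the four factors is
\begin{equation}
S_nS_n^-=4\pi^2\,\frac{c_n}{6}\,N_4,\qquad
c_n=\frac{6N_1N_2N_3}{(1+4P_{n-1})(1+4P_n)}.
\label{c}
\end{equation}
In Einstein-Maxwell theory with a regular axis this is the area product formula of \cite{HA}. Similar conical factors appear for accelerating holes \cite{Golchin} and in area inequalities with struts \cite{Gabach}. Now define
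\begin{equation}
N_{L,R}=\frac{6}{c_n}\left(\frac{S_n\pm S_n^-}{4\pi}\right)^2 .
\label{levels}
\end{equation}
Then, for any number of holes and at any separation,
\begin{equation}
S_n=2\pi\sqrt{\frac{c_n}{6}}\left(\sqrt{N_L}+\sqrt{N_R}\right),\qquad N_L-N_R=N_4 .
\label{Cardy}
\end{equation}
The first equation merely restates (\ref{levels}). The content lies in the second. The levels differ by exactly the quantized momentum, for a central charge that feels the other holes only through the two adjacent forces.

For two identical holes with equal charges put $\epsilon=\mu/(\Delta z+\mu)$. Then $e^{K_1}=1-\epsilon^2$, and
\[
S=\pi\mu^2(1+\epsilon)\prod_i\cosh\sigma_i,\qquad S^-=\pi\mu^2(1-\epsilon)\prod_i\sinh\sigma_i .
\]
In the dilute gas limit, where $\sigma_1$, $\sigma_2$ and $\sigma_3$ are large, we obtain
\begin{equation}
N_{L,R}=\frac{L\mu}{32\pi}\,\frac{\left(e^{\pm\sigma_4}+\epsilon\,e^{\mp\sigma_4}\right)^2}{1-\epsilon^2},\qquad
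c=6N_1N_2N_3\left(1-\epsilon^2\right).
\end{equation}
To first order, $N_{L,R}=\frac{L\mu}{32\pi}(e^{\pm2\sigma_4}+2\mu/\Delta z)$ and $c$ is unchanged. These are the levels that Costa and Perry deduced from the Coulomb energy of the two strings.

In general the change of the central charge cannot be absorbed in the levels. Place the hole between two non-extremal ones, and let $\mu_n\to0$ at fixed charges. The polynomials $p_j$ stay bounded, while $p_{n-1}(b_n)p_n(b_n)=Q_n^2R'(b_n)/\mu_n$ stays away from zero in each factor. Hence $S_n/S_n^-\to1$, and $S_n$ approaches $2\pi\sqrt{c_nN_4/6}$. By (\ref{mainbounds}) both adjacent pressures stay bounded away from zero. The entropy is thus strictly less than $2\pi\sqrt{N_1N_2N_3N_4}$, the smallest value that the Cardy formula allows with central charge $6N_1N_2N_3$.

The value (\ref{c}) can be obtained without using the inner horizon. Let $\mu_n\to0$ with $Q_1,Q_2,Q_3$ fixed and $Q_4=O(\mu_n)$. The other holes are kept fixed, so the interaction need not be weak. On the axis near the hole, each M5-brane factor then has $u\propto\sqrt{\xi^2-1}$ and $\Phi-\Phi_n=-(z-a_n)/Q_i$, by (\ref{axis}) and (\ref{rec}). These are the axis data of the exact solution
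\begin{equation}
u_i=C_i\sqrt{\xi^2-1}\,(1+\beta_i\eta),\qquad
\Phi_i={\rm const}-\frac{\mu_n\,\xi}{2Q_i},\qquad
C_i=\frac{\mu_n}{2Q_i\sqrt{1-\beta_i^2}},
\end{equation}
for some $|\beta_i|<1$. For this solution $e^{2K}\propto(1+\beta_i\eta)^4(\xi^2-1)/(\xi^2-\eta^2)$. In the momentum factor, $\T_{n-1}/\mu_n$ becomes linear in $\xi$. This gives the data of a single hole with a constant redshift, $u_4\propto\sqrt{\xi^2-1}/(\xi+\xi_0)$.

We take the solution with these data as the near-horizon geometry. With $U=(u_1u_2u_3)^{1/3}$, its lift to five dimensions is
\begin{align}
ds_5^2&=\frac{U}{u_4}(dx_5+\Phi_4dt)^2-u_4U\,dt^2+U^{-2}\left[e^{2K}(d\rho^2+dz^2)+\rho^2d\phi^2\right]\nonumber\\
&=g(\eta)\left[ds^2_{BTZ}+\frac{\ell_{AdS}^2}{4}\,\frac{d\eta^2}{1-\eta^2}\right]+\frac{\mu_n^2}{4C^2}\,\frac{1-\eta^2}{g(\eta)^2}\,d\phi^2 .
\end{align}
Here $g^3=\prod_{i\le3}(1+\beta_i\eta)$ and $C^3=C_1C_2C_3$. The $AdS_3$ radius is $\ell_{AdS}=\mu_ne^{\bar K}/C$, where the constant $\bar K$ is defined by $e^{2K}=e^{2\bar K}g^3(\xi^2-1)/(\xi^2-\eta^2)$. The values at $\eta=\pm1$ give $e^{K_{n-1}+K_n}=e^{2\bar K}\prod_{i\le3}(1-\beta_i^2)^{1/2}$.

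On reducing to three dimensions the warp factor $g$ cancels. With $G_5=L$ we get $1/G_3=\pi\mu_n^2e^{\bar K}/(C^2L)$. The Brown-Henneaux central charge \cite{BH} is
\begin{equation}
\frac{3\ell_{AdS}}{2G_3}=\frac{12\pi}{L}\,Q_1Q_2Q_3\,e^{K_{n-1}+K_n}.
\end{equation}
By (\ref{quant}) this is exactly $c_n$. The Cardy formula with this central charge gives the BTZ entropy \cite{Strominger}. In this regime (\ref{Cardy}) therefore has the usual $AdS_3$ justification, to all orders in the strut pressures.

\section{Conclusion}

We have found all regular static axisymmetric arrays of non-extremal black holes with four electric charges each, and have given their thermodynamics in closed form. The entropies and forces are exact in the separation and obey the sharp bounds (\ref{mainbounds}). The effective string formula extends to any separation, with the central charge (\ref{c}).

Two limitations should be stated. First, the closed formulae are parametric. The variables $(x_i,\sigma_i)$ are in one-to-one correspondence with the charges, but to start from given charges one has to solve the algebraic equations (\ref{eos}). Second, outside the near-horizon regime (\ref{Cardy}) is an exact relation between gravitational quantities and not an independent count of states. We have not derived the factor $(1+4P_{n-1})(1+4P_n)$ from weakly coupled branes, which would require a microscopic model of the strut.

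Rotating and dyonic holes also have axis data built from products of matrices \cite{VC,Hennig}. Our argument relied on the real $2\times2$ form of these products and on the signs (\ref{signs}). It would be interesting to know whether a similar positivity holds in those cases.

\end{document}
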